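\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand{\Reals}{\mathbb{R}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\Nb}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\IPA}{IPA}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of the Failure Criterion for the Interval-Passing Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work, we give a short proof of the theorem of Yakimenka and Rosnes that nonempty termatiko sets are exactly the obstructions to reconstruction by the interval-passing algorithm (IPA). We show that the support of the reconstruction error evolves under a monotone map $F$ on sets of variable nodes, and that the termatiko sets are the solutions of $T \subseteq F(F(T))$. Both directions of the theorem follow together, for nonnegative real signals and matrices, and in a sharper form: the positions that the IPA misses form the largest termatiko set inside the support of the signal. The reduction to binary inputs and the known graph-theoretic description of termatiko sets are obtained as corollaries.
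\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{ompressed} sensing \cite{can05,don06} asks how a sparse vector $\vec x$ can be found from a short vector of linear measurements $\vec y = A \vec x$. When $A$ and $\vec x$ are nonnegative, a measurement turns lower bounds on all but one of its variables into an upper bound on the remaining one, and vice versa. The interval-passing algorithm (IPA) repeats these two deductions until the bounds no longer change.

The IPA is due to Chandar \emph{et al.} \cite{cha10} and is a close relative of the counter braid decoder of Lu \emph{et al.} \cite{lu08}. In \cite{RDVD12}, Ravanmehr \emph{et al.} allowed real weights in $A$ and showed that a nonempty stopping set \cite{di02} in the support of $\vec x$ causes a failure. Yakimenka and Rosnes \cite{yak16,yak20} (see also \cite{yak19}) introduced the larger class of \emph{termatiko sets}, which are the supports of those binary signals for which the IPA outputs zero. Their main theorem \cite[Thm.~3]{yak20} says that every failure, total or partial, is explained by a nonempty termatiko set in the support, and that every such set causes a failure. Habib and Kliewer \cite{hab18} have used this criterion to design measurement matrices.

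The analysis in \cite{yak20} consists of three inductions on the messages. The first couples a real-valued run of the IPA with a binary run \cite[Thm.~1]{yak20}, the second describes termatiko sets in the Tanner graph \cite[Thm.~2]{yak20}, and the third compares two runs on signals with nested supports \cite[Lem.~1]{yak20}. The proof of the main theorem uses the first and the third to show that a termatiko set causes a failure. The converse is stated there, but no argument for it is written out.\footnote{Our numbering and our comments on \cite{yak20} refer to its arXiv version. In \cite{yak16}, the criterion is given without proof.}

In this work, we replace the three inductions by one recursion for the support of the error in a single run. It yields both directions of the criterion, and it identifies the positions that are lost. The complete proof consists of Lemma~\ref{lem:error} and Theorem~\ref{thm:main} below and relies on no earlier result. Several of its ideas do come from earlier work. Chandar \emph{et al.} \cite[Sec.~V]{cha10} follow the set of incorrect lower bounds two iterations at a time, and derive one-sided forms of our recursion in order to prove recovery on expanders. Pairs of iterations are also merged in \cite{ros18}. The condition for a message to be exact, which is the content of \eqref{eq:supp}, appears inside the proof of \cite[Thm.~1]{yak20}. Our last step is the finite case of the greatest fixed point principle \cite{tar55}, and is modeled on the description of erasure decoding by the largest stopping set \cite{di02}. What we add is that the termatiko sets are precisely the solutions of one monotone inclusion, so that the messages of two different runs never have to be compared.

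Section~\ref{sec:notation} recalls the algorithm and the definition of termatiko sets. Section~\ref{sec:failing} proves the failure criterion. Its consequences are collected in Section~\ref{sec:conseq}, and Section~\ref{sec:conclu} concludes the paper.

\section{Notation and Background} \label{sec:notation}

In this section, we fix the setting, which is that of \cite{yak20}.

\subsection{Tanner Graph Representation}

Let $A = (a_{cv}) \in \Reals_{\geq 0}^{m \times n}$, with rows indexed by the set $C$ of \emph{measurement nodes} and columns by the set $V$ of \emph{variable nodes}. In the Tanner graph, $c \in C$ and $v \in V$ are neighbors when $a_{cv} > 0$, and $\Nb(\cdot)$ denotes the set of neighbors of a node or of a set of nodes. The algorithm takes minima over $\Nb(v)$, so $A$ is assumed to have no zero column. We write $B$ for the binary matrix with the same Tanner graph as $A$.

The support $\supp(\vec w)$ of a vector $\vec w$ is $\{v : w_v \neq 0\}$, and $\vec 1_T$ is the indicator vector of $T \subseteq V$. Inequalities and minima of vectors are taken entrywise.

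\subsection{Interval-Passing Algorithm}

Let $\vec x \in \Reals_{\geq 0}^n$ and $\vec y = A \vec x$. The IPA \cite[Alg.~1]{yak20} keeps lower bounds $\vec \mu^{(\ell)}$ and upper bounds $\vec M^{(\ell)}$. It starts from $\mu_v^{(0)} = 0$ and $M_v^{(0)} = \min_{c \in \Nb(v)} y_c / a_{cv}$, and for $\ell \geq 1$ it sets
\begin{align}
\mu_v^{(\ell)} &= \max\Big\{ 0,\ \max_{c \in \Nb(v)} r_{cv}\big(\vec M^{(\ell-1)}\big) \Big\}, \label{eq:lower}\\
M_v^{(\ell)} &= \min_{c \in \Nb(v)} r_{cv}\big(\vec \mu^{(\ell-1)}\big), \label{eq:upper}
\end{align}
where
\[
r_{cv}(\vec w) = \frac{1}{a_{cv}} \Big( y_c - \sum_{u \neq v} a_{cu} w_u \Big).
\]
It stops at the first iteration that changes neither vector, and outputs the current lower bounds $\hat{\vec x} = \IPA(\vec y, A)$.

We regard \eqref{eq:lower} and \eqref{eq:upper} as defining the bounds for all $\ell \geq 1$. After an iteration without change the bounds stay constant, and $\vec M^{(\ell+1)}$ is determined by $\vec \mu^{(\ell)}$. Hence, the IPA stops with output $\hat{\vec x}$ exactly when $\vec \mu^{(\ell)} = \hat{\vec x}$ for all large $\ell$. We call a position $v$ \emph{recovered} if $\mu_v^{(\ell)} = x_v$ for all large $\ell$. For a run that stops, this just means $\hat x_v = x_v$. The IPA \emph{recovers} $\vec x$ if it stops with output $\vec x$, i.e., if all positions are recovered, and it \emph{fails} otherwise.

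\begin{define}[{\cite[Def.~1]{yak20}}] \label{def:termatiko}
A set $T \subseteq V$ is a \emph{termatiko set} if $\IPA(B \vec 1_T, B) = \vec 0$.
\end{define}

As in \cite{yak20}, the definition is made for the binary matrix.

\section{Failing Sets of the Interval-Passing Algorithm} \label{sec:failing}

In this section, we prove the failure criterion. For $T \subseteq V$, let
\[
F(T) = \big\{ v \in V : \Nb(v) \subseteq \Nb(T \setminus \{v\}) \big\}.
\]
In words, $v \in F(T)$ when every measurement node of $v$ has a neighbor in $T$ other than $v$. The map $F$ depends only on the Tanner graph, and it is monotone: $T \subseteq T'$ implies $F(T) \subseteq F(T')$. We write $F^2(T)$ for $F(F(T))$.

\subsection{Support of the Error}

\begin{lemma} \label{lem:error}
Let $X = \supp(\vec x)$, and define
\[
W_0 = X, \qquad W_{t+1} = X \cap F^2(W_t).
\]
For every $\ell \geq 0$, the error $\vec e^{(\ell)} = \vec x - \vec \mu^{(\ell)}$ is nonnegative and has support $W_{\lceil \ell/2 \rceil}$.
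\end{lemma}

\begin{IEEEproof}
Define $f : \Reals^n \to \Reals^n$ by
\[
f(\vec w)_v = \min_{c \in \Nb(v)} \frac{1}{a_{cv}} \sum_{u \neq v} a_{cu} w_u .
\]
A minimum of sums of nonnegative terms is positive exactly when each sum has a positive term. Thus, for $\vec w \geq \vec 0$,
\begin{equation} \label{eq:supp}
f(\vec w) \geq \vec 0 \quad \text{and} \quad \supp(f(\vec w)) = F(\supp(\vec w)).
\end{equation}
Put $\vec \mu^{(-1)} = \vec 0$, so that \eqref{eq:upper} also holds for $\ell = 0$. Substituting $\vec y = A \vec x$ into \eqref{eq:upper} and \eqref{eq:lower} gives, for $\ell \geq 1$,
\begin{align*}
\vec M^{(\ell-1)} - \vec x &= f\big(\vec e^{(\ell-2)}\big), \\
\vec e^{(\ell)} &= \min\big\{ \vec x,\, f\big(\vec M^{(\ell-1)} - \vec x\big) \big\},
\end{align*}
and therefore
\begin{equation} \label{eq:error}
\vec e^{(\ell)} = \min\big\{ \vec x,\, f\big(f\big(\vec e^{(\ell-2)}\big)\big) \big\}.
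\end{equation}
By \eqref{eq:supp}, if $\vec e^{(\ell-2)}$ is nonnegative with support $W_t$, then $\vec e^{(\ell)}$ is nonnegative with support $X \cap F^2(W_t) = W_{t+1}$. Since $\vec e^{(-1)} = \vec e^{(0)} = \vec x$, the lemma follows by induction.
\end{IEEEproof}

\subsection{Termatiko Sets and General Failing Sets}

The last sentence of the next theorem is \cite[Thm.~3]{yak20}.

\begin{thm} \label{thm:main}
A set $T \subseteq V$ is a termatiko set if and only if
\begin{equation} \label{eq:crit}
T \subseteq F^2(T).
\end{equation}
For every $\vec x \in \Reals_{\geq 0}^n$, the positions not recovered by the IPA on input $(A \vec x, A)$ form a termatiko subset of $\supp(\vec x)$ that contains all other termatiko subsets of $\supp(\vec x)$. In particular, the IPA fails on $\vec x$ exactly when some nonempty termatiko set lies in $\supp(\vec x)$.
\end{thm}

\begin{IEEEproof}
Since $W_1 \subseteq W_0$ and $F$ is monotone, the finite sets $W_t$ decrease until they reach a set $W$ with $W = X \cap F^2(W)$. By Lemma~\ref{lem:error}, $W$ is the set of unrecovered positions, and it satisfies \eqref{eq:crit}. If $T \subseteq X = W_0$ also satisfies \eqref{eq:crit}, then $T \subseteq W_t$ implies $T \subseteq X \cap F^2(T) \subseteq W_{t+1}$, and so $T \subseteq W$. Hence, $W$ is the largest subset of $X$ that satisfies \eqref{eq:crit}.

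It remains to show that \eqref{eq:crit} characterizes termatiko sets. Given any $T \subseteq V$, apply the previous paragraph to the matrix $B$ and the signal $\vec 1_T$. All bounds in this run are integers, and $\vec 0 \leq \vec \mu^{(\ell)} \leq \vec 1_T$ by \eqref{eq:lower} and Lemma~\ref{lem:error}. A lower bound that is not exact is therefore zero, so the IPA stops with output $\vec 1_{T \setminus W}$. This output is $\vec 0$ if and only if $W = T$, that is, if and only if $T$ satisfies \eqref{eq:crit}.
\end{IEEEproof}

\begin{example}
Take the graph of \cite[Sec.~III-D]{yak20}, whose measurement nodes have the neighborhoods $\{1,2,6\}$, $\{1,4,5\}$, $\{2,3,6\}$, and $\{3,4,5\}$, and let $X = \{3,4\}$. Then $F(X) = F(\{4\}) = \{5\}$ and $F(\{5\}) = \{4\}$, so $W_1 = W_2 = \{4\}$. Position $3$ is recovered, and the termatiko set $\{4\}$ is lost.
\end{example}

\section{Consequences} \label{sec:conseq}

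In this section, we deduce the other two theorems in the failure analysis of \cite{yak20}, and then discuss when the IPA stops. None of this is needed for Theorem~\ref{thm:main}.

\subsection{Reduction to Binary Inputs}

\begin{cor}[{\cite[Thm.~1]{yak20}}]
Let $\vec x \in \Reals_{\geq 0}^n$ have support $X$. The IPA recovers the same positions on input $(A \vec x, A)$ as on input $(B \vec 1_X, B)$.
\end{cor}

\begin{IEEEproof}
By Theorem~\ref{thm:main}, both runs miss exactly the largest termatiko subset of $X$.
\end{IEEEproof}

\subsection{Graph-Theoretic Description}

Condition \eqref{eq:crit} already refers only to the Tanner graph. Written out, it becomes the description given in \cite{yak20}.

\begin{cor}[{\cite[Thm.~2]{yak20}}]
For $T \subseteq V$, put $N = \Nb(T)$ and
\begin{align*}
S &= \{ v \in V \setminus T : \Nb(v) \subseteq N \}, \\
R &= \{ v \in T : |\Nb(c') \cap T| \geq 2 \text{ for all } c' \in \Nb(v) \}.
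\end{align*}
Then $T$ is a termatiko set if and only if every $c \in N$ has a neighbor in $S$ or at least two neighbors in $R$.
\end{cor}

\begin{IEEEproof}
By definition, $F(T) = S \cup R$. So \eqref{eq:crit} requires of every $c \in N$ that, for each $v \in \Nb(c) \cap T$, the node $c$ has a neighbor in $(S \cup R) \setminus \{v\}$. One neighbor in $S$ suffices, as $S \cap T = \varnothing$, and so do two neighbors in $R$. If $c$ has no neighbor in $S$ and at most one in $R$, the requirement fails: take $v$ to be that neighbor if it exists, and any element of $\Nb(c) \cap T$ otherwise.
\end{IEEEproof}

\subsection{Termination}

The next result shows that a successful run is short, and that for binary matrices a failure is always a wrong output.

\begin{cor}
Let $\vec x \in \Reals_{\geq 0}^n$ have $k$ nonzero entries. If the IPA recovers $\vec x$, it stops within $2k+1$ iterations. If $A$ is binary, the IPA stops whether or not it recovers $\vec x$.
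\end{cor}

\begin{IEEEproof}
The sets $W_t$ shrink strictly until they reach $W$, so $W_k = W$. If $W = \varnothing$, then $\vec \mu^{(\ell)} = \vec x$ for $\ell \geq 2k-1$, and hence $\vec M^{(\ell)} = \vec x$ for $\ell \geq 2k$. Thus, iteration $2k+1$ changes nothing.

By \eqref{eq:error}, $\vec e^{(2t-1)} = \vec e^{(2t)}$ for all $t \geq 0$. These vectors are nonincreasing in $t$, because $\vec e^{(2)} \leq \vec x = \vec e^{(0)}$ and $f$ preserves order. If $A$ is binary, their entries are nonnegative integer combinations of the entries of $\vec x$. Only finitely many such numbers lie in $[0, \max_v x_v]$, so $\vec \mu^{(\ell)}$ is eventually constant.
\end{IEEEproof}

With real weights, a failing run may go on forever. This behavior is known for bound propagation in general \cite{bel10}.

\begin{example}
Let $A = \left(\begin{smallmatrix} 2 & 1 \\ 1 & 2 \end{smallmatrix}\right)$ and $\vec x = (1,1)^T$. Here $F(V) = V$, so $V$ is a termatiko set. For $\vec w \geq \vec 0$ we have $f(\vec w) = (w_2/2, w_1/2)^T$, and \eqref{eq:error} gives $\vec e^{(2t)} = 4^{-t} \vec x$. The lower bounds tend to $\vec x$ without reaching it. Thus, for weighted matrices the criterion concerns exactness after finitely many iterations, which is also the property tracked in the proof of \cite[Thm.~1]{yak20}. It would be false if convergence in the limit counted as recovery.
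\end{example}

\section{Conclusion} \label{sec:conclu}

We have derived the failure criterion of Yakimenka and Rosnes from one recursion for the support of the error of the IPA. The termatiko sets are the sets with $T \subseteq F(F(T))$, and the IPA strips the support of the signal down to the largest such set that it contains. Termatiko sets thus have the same role for interval passing that stopping sets have for iterative erasure decoding.

\end{document}
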